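\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\def\RR{\mathbb{R}}
\def\OO{\mathcal{O}}
\def\EE{\mathcal{E}}
\DeclareMathOperator\supp{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the attainable eigenvalues of the Dirichlet Laplacian\\ and the purification of relaxed domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bucur, Buttazzo and Figueiredo \cite{BBF} states that the pairs $(\lambda_1,\lambda_2)$ of Dirichlet eigenvalues of the subdomains of a large ball, under a volume bound, form a closed set. They asked whether this remains true for an arbitrary design region, and for other families of eigenvalues. We show that for arbitrary design regions the answer is negative for every family of at least two eigenvalues, in every dimension $N\ge2$. It is negative for $(\lambda_1,\lambda_2)$ in a smooth connected planar region and for $(\lambda_1,\lambda_2,\lambda_3)$ in a rectangle. In particular, the Buttazzo--Dal Maso existence theorem fails without monotonicity, even for a quadratic function of $\lambda_1$ and $\lambda_2$.
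We also transpose the occupation measure method of Markov decision theory to shape optimization. We prove that the extreme points of the set of relaxed states satisfying finitely many integral constraints are states of true domains, so that no relaxation occurs for finitely many linear criteria of one state equation. In the same variables, we obtain a limit point of the attainable set which is generated by a semi-permeable obstacle and by no domain.
\end{abstract}

\section{Introduction}
\label{sec-1}

This paper deals with shape optimization problems posed in a bounded open set $D\subset\RR^N$, $N\geq2$, called the design region. By a \emph{domain} we mean a quasi-open subset $\Omega$ of $D$. We write $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ for its Dirichlet eigenvalues. Given $c>0$ and a finite set $I$ of positive integers, the \emph{attainable set} is
$$E_I(D,c)=\big\{(\lambda_k(\Omega))_{k\in I} : \Omega\subset D \text{ quasi-open},\ 0<|\Omega|\le c\big\}.$$
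It is closed if and only if every coercive lower semicontinuous function of these eigenvalues is minimized by some domain of volume at most $c$.

The difficulty is that a sequence of domains need not converge to a domain. The limit is in general a \emph{relaxed domain}, that is, an operator $-\Delta+\mu$ where $\mu$ is a capacitary measure \cite{DMM}. In probabilistic terms \cite{BDM}, a domain kills Brownian motion when it exits, whereas a relaxed domain kills it at a rate depending on its position. Domains thus play the role of deterministic stationary policies, and relaxed domains that of randomized ones. The question is whether the former are sufficient to produce all the performance vectors of the latter.

For uniformly absorbing atomless Markov decision processes, such a sufficiency result was proved by Feinberg and Piunovskiy \cite{FP}. Dufour and Prieto-Rumeau \cite{DPR} have recently given it a geometric proof. They replace a policy by its occupation measure, which ranges over a convex set. They then show that the extreme points of any section of this set by finitely many integral constraints come from deterministic policies. This idea is our starting point.

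\bigskip

Our first objective is to carry it over to domains. The convex set involved is a set of nonnegative subsolutions, used by Dal Maso and Garroni \cite{DMG} to parametrize relaxed domains. Results of a similar nature are Mokobodzki's description of the extreme points for balayage \cite{Mok}, and the approximation of convex combinations of harmonic measures by Hansen and Netuka \cite{HN}. The existence of an optimal domain for a single linear criterion is due to Buttazzo and Velichkov \cite{BV}. We obtain the following.
\begin{enumerate}[label=\alph*), leftmargin=*, nosep]
\item Every extreme point of the set of relaxed states satisfying finitely many integral constraints is the state of a domain (Theorem \ref{Extreme}).
\item \label{item-b} Any finite family of moments of a relaxed state is reproduced exactly by a domain, with no increase of volume. For a ground state, the eigenvalue $\lambda_1$ is reproduced as well (Theorem \ref{Purification} and Corollary \ref{Closed}).
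\end{enumerate}

\bigskip

Our second and main objective is the closedness of $E_I(D,c)$. Buttazzo and Dal Maso \cite{BDM93} proved that a lower semicontinuous function of the eigenvalues has an optimal domain if it is nondecreasing in each variable. The case $D=\RR^N$ is treated in \cite{Bucur,MP}. Without monotonicity, optimal domains may fail to exist for integral costs such as the distance from the state to a target \cite{BDM91}, but these costs see the whole state and not finitely many numbers. Bucur, Buttazzo and Figueiredo \cite{BBF} proved that $E_{\{1,2\}}(D,c)$ is closed when $D$ is a sufficiently large ball. They asked whether the ball can be replaced by an arbitrary open set, and $\{1,2\}$ by another set of indices; see also \cite[Chapter 6]{BB} and the survey \cite{But}. We know of no earlier example in which $E_I(D,c)$ fails to be closed. Our results are as follows.
\begin{enumerate}[label=\arabic*), leftmargin=*]
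\item For all $N\ge2$ and $i<j$, there are a design region $D$ and a number $a$ such that the supremum of $\lambda_j(\Omega)$ under the constraint $\lambda_i(\Omega)=a$ is finite and not attained. Hence, for every $I$ with at least two elements, some $E_I(D,c)$ is not closed (Theorem \ref{Main-pair}).

We take as unknown an analogue of the occupation measure of \cite{DPR}, namely the distribution $\nu$ of the place where the process is killed. In this variable the candidate optimum solves a quadratic minimization problem over probability measures. Its optimality condition is a fourth order obstacle problem, to which we adapt an argument of Frehse \cite{Frehse}. We find that the obstacle is semi-permeable when the quotient of the two eigenfunctions of $D$ has an anisotropic interior maximum. Trial functions in the style of \cite{PPW} then show that no domain performs as well.

Item \ref{item-b} is used twice: to turn a prescribed ground state into a design region, and to produce a maximizing sequence that satisfies the constraint exactly. Apart from this exactness, classical homogenization \cite{DMM} could also serve for these two steps. Our design regions are Dirichlet analogues of the domains with an interior hot spot of Burdzy and Werner \cite{BW}.
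\item For $I=\{1,2,3\}$, closedness already fails in a rectangle (Theorem \ref{Main-rectangle}). Here the argument resembles a device of \cite{FP,DPR}, the reduction to a submodel on a face of the performance set. One eigenvalue confines the obstacle to a segment, and the other two determine it.
\end{enumerate}
In these examples the active constraint is the inclusion $\Omega\subset D$. We do not decide whether $E_I(D,c)$ is closed for general $I$ when $D$ is a ball that is large compared with $c$.

\bigskip

Section \ref{sec-2} describes the model and Section \ref{sec-3} contains the analysis of extreme points. The design regions are constructed in Section \ref{sec-4}, and the results on eigenvalues are proved in Section \ref{sec-5}. We close this introduction with our notation and two facts from potential theory.

\paragraph{Notation and terminology.}
Lebesgue measure is denoted by $|\cdot|$ and is omitted from integrals. The abbreviation q.e.\ means outside a set of zero capacity. Sobolev functions are identified with their quasi-continuous Borel representatives. A nonnegative element $\nu$ of $H^{-1}(D)$ is a Radon measure which charges no set of zero capacity, and it acts on $z\in H_0^1(D)$ by $\int z\,d\nu$. Since $N\ge2$, such a measure is atomless. We write $J_n$ and $Y_n$ for the Bessel functions, and
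$$q_\lambda(z)=\int|\nabla z|^2-\lambda\int z^2 .$$
The letter $C$ denotes a constant which may change from line to line.

\begin{theorem}[Cranston--McConnell \cite{CM}]
\label{CM}
There is a constant $C_0$ such that, for every bounded open set $U\subset\RR^2$ with Green function $G_U$ and every positive superharmonic function $h$ on $U$,
$$\int_U G_U(x,y)h(y)\,dy\le C_0|U|\,h(x)\qquad\text{for } x\in U.$$
\end{theorem}
The result is stated in \cite{CM} for harmonic $h$. It therefore applies to $G_U(\cdot,z)$ on $U\setminus\{z\}$, and the general case follows from the Riesz decomposition.

\begin{lemma}
\label{Gradient}
Suppose that $0\le\psi\le L$ and $|\Delta\psi|\le L$ on a disc $B(x,r_0)$. Then $|\nabla\psi(x)|^2\le C\psi(x)$, where $C$ depends only on $L$ and $r_0$.
\end{lemma}
\begin{proof}
For $r<r_0$, write $\psi$ on $B(x,r)$ as a nonnegative harmonic function plus the Green potential of $-\Delta\psi$. This gives $|\nabla\psi(x)|\le C(\psi(x)/r+r)$. Optimize over $r$.
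\end{proof}

\section{The shape optimization model}
\label{sec-2}
We recall here the relaxation of Dirichlet problems, and we introduce the convex set which replaces the set of occupation measures.

\subsection{Domains and relaxed domains}
A \emph{capacitary measure} is a Borel measure $\mu$ on $D$, with values in $[0,\infty]$, which vanishes on sets of zero capacity. The space $H_\mu=H_0^1(D)\cap L^2(\mu)$ is a Hilbert space for
$$\EE_\mu(z,y)=\int\nabla z\cdot\nabla y+\int zy\,d\mu .$$
The eigenvalues of this form with respect to $L^2(D)$ are denoted by $\lambda_k(\mu)$. For $g\in L^2(D)$, the function $R_\mu g\in H_\mu$ is defined by $\EE_\mu(R_\mu g,y)=\int gy$ for all $y\in H_\mu$.

A domain $\Omega$ is identified with the measure which is infinite on the sets meeting $D\setminus\Omega$ in positive capacity, and zero on the others. In this case $H_\mu=H_0^1(\Omega)$. We say that $\mu_n$ \emph{$\gamma$-converges} to $\mu$ if $R_{\mu_n}\to R_\mu$ in the operator norm of $L^2(D)$. We use the following standard facts, for which we refer to \cite{BB,DMM,Henrot}.
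\begin{enumerate}[label=(G.\arabic*), leftmargin=*]
\item \label{G1} Every sequence of capacitary measures has a $\gamma$-convergent subsequence, and each $\lambda_k$ is $\gamma$-continuous.
\item \label{G2} A domain is the $\gamma$-limit of open subsets of $D$ containing it. An open set is the $\gamma$-limit of any increasing sequence of open sets exhausting it.
\item \label{G3} The heat semigroup of a domain is dominated by that of $D$. Hence an eigenfunction $u$ of a domain, with eigenvalue $\lambda$, satisfies $|u|\le e^{\lambda}e^{\Delta_D}|u|$.
\end{enumerate}

\begin{lemma}
\label{Vertex}
If $D$ is connected and $\lambda_1(\mu_n)\to\lambda_1(D)$, then $\mu_n$ $\gamma$-converges to $D$.
\end{lemma}
\begin{proof}
Any limit point $\mu$ satisfies $\lambda_1(\mu)=\lambda_1(D)$. A first eigenfunction $u$ of $\mu$ is then a first eigenfunction of $D$ with $\int u^2d\mu=0$. As $u$ vanishes nowhere in $D$, we get $\mu=0$.
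\end{proof}

\subsection{Relaxed states and pure states}
Fix $a\ge0$ and a nonnegative $g\in L^2(D)$. The cases we have in mind are the Poisson equation ($a=0$) and the ground state equation ($g=0$).

\begin{definition}
The set of \emph{relaxed states} is
$$\OO=\OO(a,g)=\big\{u\in H_0^1(D): u\ge0,\ \nu_u:=\Delta u+au+g\ge0\big\}.$$
A relaxed state $u$ is called \emph{pure} if $\nu_u(\{u>0\})=0$.
\end{definition}
The set $\OO$ is convex and closed. One may think of $u\,dx$ and $\nu_u$ as the occupation measures of the actions ``continue'' and ``stop''.

\begin{lemma}
\label{Subsolution}
Let $z\in H_0^1(D)$ be nonnegative. Suppose that $\int\nabla z\cdot\nabla y\le\int(az+g)y$ for every nonnegative $y\in H_0^1(D)$ which is bounded by a multiple of $z$. Then $z\in\OO$.
\end{lemma}
\begin{proof}
For $0\le\zeta\in C_c^\infty(D)$, the choice $y=\min(\zeta,nz)$ gives $\int_{\{\zeta<nz\}}\nabla z\cdot\nabla\zeta\le\int(az+g)\zeta$. Let $n\to\infty$, recalling that $\nabla z=0$ a.e.\ on $\{z=0\}$.
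\end{proof}

\begin{remark}
\label{Pure}
By Lemma \ref{Subsolution}, a nonnegative weak solution of $-\Delta u=au+g$ in $H_0^1(\Omega)$ belongs to $\OO$, for any domain $\Omega$. Conversely, a pure state $u$ is a weak solution of this equation in the domain $\Omega=\{u>0\}$. When $a=0$, this means $u=R_\Omega g$. When $g=0$ and $u\ne0$, it gives $\lambda_1(\Omega)=a$, because $u$ cannot be orthogonal to a nonnegative first eigenfunction of $\Omega$.
\end{remark}

\section{Extreme points of constrained sets of states}
\label{sec-3}
For $p\in L^2(D;\RR^d)$ and $m\in\RR^d$, let $\OO_{p,m}=\{u\in\OO:\int pu=m\}$. We show in this section that the extreme points of this set are pure, and we draw the consequences. The proof is modelled on \cite[Section 3.2]{DPR}. The killing rule is perturbed in two opposite directions, and atomlessness leaves enough room to preserve the constraints.

\begin{theorem}
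\label{Extreme}
Every extreme point of $\OO_{p,m}$ is pure.
\end{theorem}
\begin{proof}
Suppose that $u\in\OO_{p,m}$ is not pure. Write $\nu=\nu_u$ and $\Omega=\{u>0\}$. Let $\mu$ be the capacitary measure equal to $\nu/u$ on $\Omega$ and infinite outside $\Omega$. Since $\int u\,d\nu<\infty$, we have $u\in H_\mu$, and
\begin{equation}
\label{eq-u}
\EE_{2\mu}(u,y)=\int(au+g)y+\int y\,d\nu\qquad\text{for } y\in H_\mu .
\end{equation}
Given a Borel set $S\subset\Omega$, define $z^0=0$ and $z^{n+1}\in H_\mu$ by
$\EE_{2\mu}(z^{n+1},y)=a\int z^ny+\int_Sy\,d\nu$ for all $y\in H_\mu$.
The weak maximum principle and \eqref{eq-u} give $0\le z^n\le z^{n+1}\le u$ by induction. The sequence is therefore bounded in $H_\mu$. Its limit $z_S$ satisfies $0\le z_S\le u$ and
\begin{equation}
\label{eq-z}
\EE_{2\mu}(z_S,y)=a\int z_Sy+\int_Sy\,d\nu\qquad\text{for } y\in H_\mu .
\end{equation}

As $\nu$ is atomless and $\nu(\Omega)>0$, there are disjoint Borel sets $S_0,\ldots,S_d\subset\Omega$ of positive $\nu$-measure. Choose real numbers $\theta_i$ with $\sum|\theta_i|=1/3$ such that $z=\sum\theta_iz_{S_i}$ satisfies $\int pz=0$. Put $\theta=\sum\theta_i\mathbf{1}_{S_i}$. Then $|z|\le u/3$ and $|\theta|\le1/3$. Moreover $z\neq0$. Otherwise \eqref{eq-z} would give $\int\theta\zeta u\,d\nu=0$ for all $\zeta\in C_c^\infty(D)$, which is impossible.

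For nonnegative $y\in H_\mu$, equations \eqref{eq-u} and \eqref{eq-z} yield
$$\int\nabla(u\pm z)\cdot\nabla y-\int\big(a(u\pm z)+g\big)y=-\int_\Omega\Big(1\pm\frac{2z}{u}\mp\theta\Big)y\,d\nu\le0 .$$
By Lemma \ref{Subsolution}, both $u+z$ and $u-z$ belong to $\OO_{p,m}$. Thus $u$ is not extreme.
\end{proof}

\begin{theorem}
\label{Purification}
Let $u\in\OO$ and $p\in L^2(D;\RR^d)$. There is a pure state $u'\in\OO$ such that
$$\int u'=\int u,\qquad\int pu'=\int pu,\qquad u'\in H_0^1(\{u>0\}),\qquad\supp\nu_{u'}\subset\supp\nu_u .$$
\end{theorem}
\begin{proof}
Every $z\in\OO$ satisfies $\int|\nabla z|^2\le\int(az+g)z$. We also have $\|z\|_2\le\varepsilon\|\nabla z\|_2+C_\varepsilon\|z\|_1$ for all $\varepsilon>0$. Hence the first two conditions define a weakly compact convex subset of $\OO$. The last two conditions define a closed face of this subset, which contains $u$. By the Krein--Milman Theorem this face has an extreme point, which is pure by Theorem \ref{Extreme}.
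\end{proof}

It follows that monotonicity is not needed as long as a single state equation is observed.

\begin{corollary}
\label{Closed}
Let $c>0$, $p\in L^2(D;\RR^d)$ and $0\le g\in L^2(D)$.
\begin{enumerate}[label=(\alph*)]
\item The set of vectors $\int p\,R_\Omega g$, where $|\Omega|\le c$, is compact.
\item The set of vectors $(\lambda_1(\Omega),\int pu)$, where $|\Omega|\le c$ and $u\ge0$ is a first eigenfunction of $\Omega$ with $\int u=1$, is closed.
\end{enumerate}
\end{corollary}
\begin{proof}
The set in (a) is bounded. In either case, along a convergent sequence of vectors the states are bounded in $H_0^1(D)$. A subsequence converges weakly and a.e.\ to some $u$. This limit belongs to $\OO(0,g)$ in case (a), and to $\OO(a,0)$ in case (b), where $a$ is the limit of the eigenvalues. Fatou's Lemma gives $|\{u>0\}|\le c$. We conclude by Theorem \ref{Purification} and Remark \ref{Pure}.
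\end{proof}

The next corollary is the form in which Theorem \ref{Purification} is used below.

\begin{corollary}
\label{Approximation}
Let $v\in\OO(a,0)$ be positive q.e.\ in $D$. There are domains $\Omega_n$ with $\lambda_1(\Omega_n)=a$ which $\gamma$-converge to $\nu_v/v$. Moreover, each compact subset of $D\setminus\supp\nu_v$ is contained in $\Omega_n$ for large $n$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{Purification} to $v$ and to the first $n$ vectors of an orthonormal basis of $L^2(D)$. This gives pure states $u_n$ which are bounded in $H_0^1(D)$, and therefore converge to $v$ in $L^2(D)$. Let $\Omega_n=\{u_n>0\}$, so that $\lambda_1(\Omega_n)=a$. Outside $\supp\nu_v$ we have $-\Delta u_n=au_n$. There the convergence is locally uniform and $v$ is positive, which proves the last assertion.

Let $\mu$ be a $\gamma$-limit point of $\{\Omega_n\}$. From $u_n=aR_{\Omega_n}u_n$ we get $v=aR_\mu v$. Testing with $\zeta v$, where $\zeta\in C_c^\infty(D)$, gives $\int\zeta v^2d\mu=\int\zeta v\,d\nu_v$. Hence $\mu=\nu_v/v$, and \ref{G1} completes the proof.
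\end{proof}

\section{Design regions with an interior hot spot}
\label{sec-4}
The purpose of this section is to construct the planar regions needed in Section \ref{sec-5}. For a bounded, connected and smooth open set $D\subset\RR^2$, we write $\Lambda_n=\lambda_n(D)$. We let $\{e_n\}$ be an orthonormal basis of eigenfunctions with $e_1>0$. By Hopf's Lemma, the quotients $e_n/e_1$ are smooth on $\overline D$.

\begin{definition}
\label{Hot}
Let $j\ge2$, $f=e_j/e_1$ and $M=\max_{\overline D}|f|$. We call $D$ a \emph{hot spot region of index $j$} if $\Lambda_j$ is simple and the following conditions hold.
\begin{enumerate}[label=(H.\arabic*), leftmargin=*]
\item \label{H1} There is $x_0\in D$ such that $f(x_0)=M$ and $|f|<M$ on $\overline D\setminus\{x_0\}$. The Hessian of $f$ at $x_0$ is not a multiple of the identity.
\item \label{H2} $\displaystyle\sum_{l<j}\frac{4}{\Lambda_j-\Lambda_l}\int_De_l^2\,\frac{|\nabla f|^2}{M^2-f^2}<1$.
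\end{enumerate}
\end{definition}
The sum in \ref{H2} does not depend on the choice of the basis.

Our regions consist of two chambers separated by an almost closed wall. The inner chamber is the unit disc $B$. Its first eigenvalue is $\beta=5.78\ldots$, and its second eigenvalue exceeds $5\beta/2$. The next lemma provides the outer chamber.

\begin{lemma}
\label{Outer}
For every $j\ge2$ there is a bounded smooth open set $O\supset\overline B$ such that $A=O\setminus\overline B$ is connected and
$$2\beta/5<\lambda_1(A)\le\lambda_{j-1}(A)<\beta<\lambda_j(A).$$
\end{lemma}
\begin{proof}
Let $O$ first be the ellipse centred at $0$ with semi-axes $1.01$ and $s\ge1.01$. Comparison with a strip gives $\lambda_1(A)\ge(\pi/2.02)^2>2\beta/5$. The eigenvalue $\lambda_{j-1}(A)$ is continuous in $s$. It exceeds $\beta$ for $s=1.01$. It is smaller than $\beta$ for large $s$, since $A$ then contains a long rectangle of width $2$. Fix $s$ such that $\lambda_{j-1}(A)=\beta$.

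Let $z_1,\ldots,z_m$ be an orthonormal basis of the eigenspace of $\beta$, and let $n$ be the number of eigenvalues below $\beta$. Then $n<j-1\le n+m$. By unique continuation, the normal derivatives $\partial z_l$ are linearly independent on $\partial O$. So there are points $x_1,\ldots,x_m\in\partial O$ for which the matrix $(\partial z_l(x_k))$ is invertible.

Move $\partial O$ with a smooth outward normal velocity $V$. By Hadamard's formula \cite[Section 2.5]{Henrot}, the derivatives of the $m$ branches issuing from $\beta$ are the eigenvalues of the matrix $(-\int_{\partial O}V\,\partial z_l\,\partial z_k)$. Let $V$ approximate $\sum_k\pm\delta_{x_k}$, with $j-1-n$ plus signs. By Sylvester's law of inertia, the matrix is then invertible with exactly $j-1-n$ negative eigenvalues. A small deformation has the required properties.
\end{proof}

\begin{theorem}
\label{Region}
For every $j\ge2$ there is a hot spot region of index $j$ with $\Lambda_j<5\Lambda_1/2$.
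\end{theorem}
\begin{proof}
Take $O$ and $A$ from Lemma \ref{Outer} and put $a_0=\lambda_1(A)$. Let $e_A$ and $e_B$ be the positive normalized ground states of $A$ and $B$. We use polar coordinates $(r,\vartheta)$.

\medskip\noindent\emph{Step 1: the ground state.} The function
$$w=J_0(\sqrt{a_0}\,r)+\varepsilon J_2(\sqrt{a_0}\,r)\cos2\vartheta$$
solves $-\Delta w=a_0w$. Since $a_0<\beta$, it is positive on $\overline B$ for small $\varepsilon$. Put $F=e_B/w$.

When $\varepsilon=0$, the function $F$ is radial and $(rw^2F')'=-(\beta-a_0)rw^2F$. So it has a unique maximum on $\overline B$, located at $0$, and this maximum is nondegenerate. As $F$ is even, the same holds for small $\varepsilon>0$. We fix such an $\varepsilon$. The Hessian of $F$ at $0$ is then not a multiple of the identity, because $J_2(\sqrt{a_0}\,r)\cos2\vartheta=\frac{a_0}{8}(x_1^2-x_2^2)+O(r^4)$.

By Hopf's Lemma, for small $\delta>0$ the equation $e_A=\delta w$ defines a smooth closed curve $S_\delta\subset A$ near $\partial B$. This curve tends to $\partial B$ in $C^1$ as $\delta\to0$. Let $v_\delta=\delta w$ inside $S_\delta$ and $v_\delta=e_A$ outside. Then $v_\delta\in H_0^1(O)$ is positive, and $\Delta v_\delta+a_0v_\delta$ is the measure on $S_\delta$ with density $|\nabla(e_A-\delta w)|$. Thus $v_\delta$ is a relaxed state for the design region $O$.

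The measure $\mu_\delta=\nu_{v_\delta}/v_\delta$ has a density on $S_\delta$ which tends to infinity uniformly. Consequently, for $g\in L^2(O)$, any weak limit of $R_{\mu_\delta}g$ has zero trace on $\partial B$ and solves $-\Delta z=g$ in $A\cup B$. So $\mu_\delta$ $\gamma$-converges to $A\cup B$.

\medskip\noindent\emph{Step 2: the region.} By Corollary \ref{Approximation} and \ref{G2}, there is a smooth open set $D_\delta\subset O$ with $\|R_{D_\delta}-R_{\mu_\delta}\|\le\delta^2$ which contains all points of $O$ at distance at least $\delta$ from $S_\delta\cup\partial O$. Denote its eigenpairs by $(\Lambda_n,e_n)$. All limits below are taken as $\delta\to0$.

We have $\Lambda_n\to\lambda_n(A\cup B)$. In particular $\Lambda_1\to a_0$ and $\Lambda_j\to\beta$. Both are simple and stay at a positive distance from the other eigenvalues, and $\Lambda_j<5\Lambda_1/2$ for small $\delta$. The spectral gap gives $\|e_1-v_\delta/\|v_\delta\|_2\|_2\le C\delta^2$. With a suitable sign for $e_j$, it follows that
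\begin{equation}
\label{Limits}
\begin{aligned}
&e_1/\delta\to w,\qquad e_j\to e_B,\qquad e_l\to0\ \text{ for } l<j &&\text{in } B,\\
&e_1\to e_A &&\text{in } A.
\end{aligned}
\end{equation}
These limits hold in $L^2$, and hence in $C^2$ on compact subsets by interior estimates.

For small $\eta>0$, let
$$Z=\{r\le1-\eta\}\cup\{x\in A:\operatorname{dist}(x,\partial A)\ge\eta\}.$$
By \eqref{Limits}, $e_1>0$ on $Z$ for small $\delta$. So $Z$ lies in the component of $D_\delta$ which carries $e_1$. Since $\eta$ is arbitrary, the total area of the other components tends to zero, and their eigenvalues tend to infinity. We delete these components, which makes $D_\delta$ connected.

\medskip\noindent\emph{Step 3: condition \ref{H1}.} Fix $\eta$ so small that $C_0(\beta+1)|O\setminus Z|\le1/2$ and $F\le F(0)/5$ on $\{r=1-\eta\}$. Let $U=D_\delta\setminus Z$ and $l\le j$. Write $m$ and $m_0$ for the suprema of $|e_l/e_1|$ over $U$ and over $\partial Z$. Both are finite.

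On $U$ we have $e_l=H+\Lambda_l\int_UG_U(\cdot,y)e_l(y)\,dy$, where $H$ is harmonic with the boundary values of $e_l$. Since $e_1$ is superharmonic, $|H|\le m_0e_1$. Theorem \ref{CM} now gives $m\le m_0+m/2$, that is,
\begin{equation}
\label{Ratio}
\sup_U|e_l/e_1|\le2\max_{\partial Z}|e_l/e_1| .
\end{equation}

By \eqref{Limits}, $\delta f\to F$ in $C^2(\{r\le1-\eta/2\})$, while the quotients $e_l/e_1$ remain bounded on $Z\cap A$. Together with \eqref{Ratio}, this shows that $\delta M\to F(0)$, and that $|f|\le M/2$ outside $\{r\le1-\eta\}$ for small $\delta$. Condition \ref{H1} follows from the properties of $F$. The same argument gives
\begin{equation}
\label{Small}
\|e_l/e_1\|_\infty/M\to0\qquad\text{for } l<j .
\end{equation}

\medskip\noindent\emph{Step 4: condition \ref{H2}.} Let $l<j$. Recall that $\int e_1^2|\nabla f|^2=\Lambda_j-\Lambda_1$. The set $\{|f|\le M/2\}$ therefore contributes at most
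$$\tfrac43(\Lambda_j-\Lambda_1)\,\|e_l/e_1\|_\infty^2/M^2$$
to the integral in \ref{H2}, and this tends to zero by \eqref{Small}. The complementary set lies in $\{r\le1-\eta\}$, where $f>0$. Lemma \ref{Gradient}, applied to $1-f/M$, shows that $|\nabla f|^2/(M^2-f^2)$ is bounded there uniformly in $\delta$. Since $e_l\to0$ in $L^2(B)$, this contribution also tends to zero. Hence $D_\delta$ satisfies \ref{H2} for small $\delta$.
\end{proof}

\section{Insufficiency of domains for several eigenvalues}
\label{sec-5}
In this final section, we construct a relaxed domain in a hot spot region and show that no domain matches two of its eigenvalues. We then deduce the main theorems.

\subsection{A semi-permeable obstacle}
Let $D$ be a hot spot region of index $j$. We set $a=\Lambda_1+t$, where $t>0$ is small.

\begin{proposition}
\label{Membrane}
For all small $t$ there are a number $b>\Lambda_j$, a finite capacitary measure $\mu$ and bounded functions $v,\tilde v\in H_0^1(D)$ with the following properties.
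\begin{enumerate}[label=(\alph*)]
\item \label{Ma} $-\Delta v+\mu v=av$ and $-\Delta\tilde v+\mu\tilde v=b\tilde v$. Moreover $v=\tilde v$ $\mu$-a.e., and $e_1\le Cv$.
\item \label{Mb} The quotient $\phi=\tilde v/v$ belongs to $H^1(D)$, and $|\phi|<1$ Lebesgue-a.e.
\item \label{Mc} As $t\to0$, we have $b\to\Lambda_j$ and $\dfrac{|\nabla\phi|^2}{1-\phi^2}\to\dfrac{|\nabla f|^2}{M^2-f^2}$ in $L^1(D)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K\subset D$ be a closed disc centred at $x_0$. Write $\alpha=e_1(x_0)$, $r=|x-y|$ and $\Psi(x)=|x|^2\log|x|$.

\medskip\noindent\emph{Step 1: the kernel.} Let $G_\lambda$ be the kernel of $(-\Delta-\lambda)^{-1}$ in $D$. For $n\in\{1,j\}$, for $\lambda\ne\Lambda_n$ close to $\Lambda_n$, and for $y\in K$, we have
\begin{equation}
\label{Green}
G_\lambda(x,y)=\frac{e_n(x)e_n(y)}{\Lambda_n-\lambda}-\frac1{2\pi}J_0(\sqrt\lambda\,r)\log r+T_\lambda(x,y).
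\end{equation}
Here $T_\lambda(\cdot,y)$ is bounded in $C^\infty(\overline D)$ and depends continuously on $(\lambda,y)$. Indeed, the logarithmic term differs from the fundamental solution $-\frac14Y_0(\sqrt\lambda\,r)$ by a smooth function, and the reduced resolvent is analytic near the simple eigenvalue $\Lambda_n$.

For $\sigma$ close to $M^{-2}$, put $b=\Lambda_j+t/\sigma$ and $k=t(G_b-G_a)$. The kernel $k$ is symmetric. Expanding $J_0$, we get
\begin{equation}
\label{Kernel}
k(x,y)=e_1(x)e_1(y)-\sigma e_j(x)e_j(y)+\frac{t(b-a)}{8\pi}\Psi(x-y)+t\,k_0(x,y),
\end{equation}
where $k_0$ is continuous and $k_0(\cdot,y)$ is uniformly bounded in $C^2(\overline D)$.

\medskip\noindent\emph{Step 2: the killing distribution.} Consider the minimum of $\iint k\,d\nu\,d\nu$ over the probability measures $\nu$ on $K$. It is continuous in $\sigma$. As $t\to0$, it converges to the minimum of
$$\Big(\int e_1\,d\nu\Big)^2-\sigma\Big(\int e_j\,d\nu\Big)^2,$$
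which is positive for $\sigma<M^{-2}$ and negative for $\sigma>M^{-2}$. We can therefore choose $\sigma=\sigma(t)\to M^{-2}$ such that the minimum is zero. This fixes $b$.

Let $\nu=\nu_t$ be a minimizer. Any weak limit point of $\nu_t$ satisfies $|\int e_j\,d\nu|=M\int e_1\,d\nu$, so $\nu_t\to\delta_{x_0}$ by \ref{H1}. Define
$$v=-t\int G_a(\cdot,y)\,d\nu(y),\qquad\tilde v=-t\int G_b(\cdot,y)\,d\nu(y),\qquad\psi=\int k(\cdot,y)\,d\nu(y).$$
The function $\psi$ is continuous, and $\tilde v=v-\psi$. Comparing $\nu$ with $(1-\varepsilon)\nu+\varepsilon\delta_x$, and using $\int\psi\,d\nu=0$, we obtain
\begin{equation}
\label{Obstacle}
\psi\ge0\ \text{ on } K,\qquad\psi=0\ \text{ on }\supp\nu .
\end{equation}
By \eqref{Kernel}, $\psi$ converges uniformly to $\psi_0=\alpha(e_1-e_j/M)$. In $K$, this function vanishes only at $x_0$. Hence $\supp\nu$ shrinks to $x_0$.

\medskip\noindent\emph{Step 3: positivity of $v$.} Since $\psi_0=\alpha e_1(1-f/M)$, its Hessian at $x_0$ is $-\alpha^2/M$ times that of $f$, and so is not a multiple of the identity. Its trace is $(\Lambda_j-\Lambda_1)\alpha^2$. Thus there are a unit vector $\xi$ and $\kappa>0$ such that
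$$\partial_\xi^2\psi_0(x_0)=\tfrac12(\Lambda_j-\Lambda_1)(\alpha^2-3\kappa).$$

Write $d_\varepsilon z(x)=\varepsilon^{-2}[z(x+\varepsilon\xi)+z(x-\varepsilon\xi)-2z(x)]$. The function $\partial_\xi^2\Psi(x)-2\log|x|$ is bounded, so $d_1\Psi(x)\le2\log\max(|x|,1)+C$. The scaling identity $d_\varepsilon\Psi(\varepsilon x)=d_1\Psi(x)+2\log\varepsilon$ then gives
\begin{equation}
\label{Difference}
d_\varepsilon\Psi(x)\le2\log\max(|x|,\varepsilon)+C .
\end{equation}

Put $P(x)=\frac t{2\pi}\int\log|x-y|\,d\nu(y)$, and let $x\in\supp\nu$. By \eqref{Obstacle}, $d_\varepsilon\psi(x)\ge0$ for small $\varepsilon$. We insert \eqref{Kernel} and \eqref{Difference} and let $\varepsilon\to0$. Monotone convergence gives
$$0\le\tfrac12(b-a)P(x)+\partial_\xi^2\psi_0(x_0)+o(1)\qquad\text{as } t\to0,$$
uniformly in $x\in\supp\nu$. So $P\ge2\kappa-\alpha^2$ on $\supp\nu$ for small $t$. By the minimum principle for logarithmic potentials \cite[Theorem 3.1.4]{Ransford}, a lower bound for $P$ on $\supp\nu$ holds on all of $\RR^2$.

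In particular $P$ is bounded on $D$, uniformly in $t$, and $\nu$ has finite energy. Therefore $\nu\in H^{-1}(D)$, and $v,\tilde v$ are uniformly bounded, quasi-continuous elements of $H_0^1(D)$.

Fix $\varrho_0>0$ such that $B(x_0,2\varrho_0)\subset K$, and such that $\alpha e_1\ge\alpha^2-\kappa/2$ and $\psi_0\le\kappa/2$ on $B(x_0,\varrho_0)$. By \eqref{Green}, $v=\alpha e_1+P+o(1)$ uniformly. Hence, for small $t$,
\begin{equation}
\label{Inside}
0\le\psi\le\kappa\le v\qquad\text{on } B(x_0,\varrho_0).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} Let $0<\varrho\le\varrho_0$. On $\overline D\setminus B(x_0,\varrho)$, formula \eqref{Green} shows that $v\to\alpha e_1$ and $\tilde v\to\alpha e_j/M$ in $C^\infty$. All these functions vanish on $\partial D$. By Hopf's Lemma, on this set we have $v\ge\alpha e_1/2$ for small $t$, and $\phi\to f/M$ in $C^1$.

Set $\mu=t\nu/v$. We have $-\Delta v-av=-t\nu=-\Delta\tilde v-b\tilde v$, so \ref{Ma} follows from \eqref{Obstacle} and \eqref{Inside}.

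By \eqref{Inside}, the function $\phi=1-\psi/v$ belongs to $H^1(D)$ and takes values in $[0,1]$ on $B(x_0,\varrho_0)$. Elsewhere $|\phi|<1$ for small $t$. The function $\Delta\psi=b\tilde v-av$ is uniformly bounded. It vanishes a.e.\ on the level set $\{\psi=0\}$, where it also equals $(b-a)v>0$. So this level set is Lebesgue-negligible, which proves \ref{Mb}.

Finally, on $B(x_0,\varrho_0)$, Lemma \ref{Gradient} and \eqref{Inside} give
$$\frac{|\nabla\phi|^2}{1-\phi^2}\le\frac v\psi\,\Big|\nabla\frac\psi v\Big|^2\le\frac{2|\nabla\psi|^2}{\psi v}+\frac{2\psi|\nabla v|^2}{v^3}\le C\big(1+\psi|\nabla v|^2\big).$$
Now $\int|\nabla v|^2\le a\int v^2\le C$, and $\psi_0\le C\varrho^2$ on $B(x_0,\varrho)$. So the integral of the left-hand side over $B(x_0,\varrho)$ has upper limit at most $C\varrho^2$ as $t\to0$. Outside this disc the convergence in \ref{Mc} is uniform. As $\varrho$ is arbitrary, \ref{Mc} follows.
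\end{proof}

\subsection{Comparison with domains}

\begin{proposition}
\label{Rigidity}
For all small $t$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item There are domains $\Omega_n$ which $\gamma$-converge to $\mu$ and satisfy $\lambda_1(\Omega_n)=a$ and $\lambda_j(\Omega_n)\to b$.
\item No domain $\Omega$ satisfies both $\lambda_1(\Omega)\le a$ and $\lambda_j(\Omega)\ge b$.
\end{enumerate}
\end{proposition}
\begin{proof}
Corollary \ref{Approximation}, applied to $v$, provides the domains $\Omega_n$ and shows that $\lambda_1(\mu)=a$. By Lemma \ref{Vertex}, $\lambda_l(\mu)\to\Lambda_l$ for every $l$ as $t\to0$. The number $b$ is an eigenvalue of $\mu$ which tends to the simple eigenvalue $\Lambda_j$. So $b=\lambda_j(\mu)$ for small $t$, which proves (a).

Suppose that (b) fails along a sequence $t\to0$, and let $\Omega$ denote the corresponding domains. Let $u_1,\ldots,u_{j-1}$ be orthonormal eigenfunctions of $\Omega$ for $\lambda_l=\lambda_l(\Omega)$, and write $u=u_1$. By Lemma \ref{Vertex}, $\lambda_l\to\Lambda_l$. After passing to a subsequence and changing the basis $\{e_l\}$, we have $u_l\to e_l$ in $L^2$ and a.e.

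By \ref{G3} and Hopf's Lemma, $|u_l|\le Ce_1\le Cv$. So the quotients $h_l=u_l/v$ are bounded. We write $h=h_1$. The function $vhh_l$ is bounded by $Cv$, and its gradient is $h_l\nabla u+h\nabla u_l-hh_l\nabla v$. Hence $vhh_l$ and $\tilde vhh_l=\phi vhh_l$ belong to $H_\mu$. Also $\phi u_l\in H_0^1(\Omega)$. Define
$$\mathcal D=\int v^2(1-\phi^2)|\nabla h|^2,\qquad m_l=\int\phi uu_l,\qquad W_l=\int u_l^2\,\frac{|\nabla\phi|^2}{1-\phi^2}.$$

We first bound $\mathcal D$ in terms of the $m_l$. Testing the equations of $v$ and $\tilde v$ with $vh^2$ and $\tilde vh^2$ respectively, we obtain
$$q_a(u)=\int v^2|\nabla h|^2-\int v^2h^2\,d\mu,\qquad q_b(\phi u)=\int\tilde v^2|\nabla h|^2-\int\tilde v^2h^2\,d\mu .$$
The two integrals with respect to $\mu$ are equal, and $q_a(u)\le0$. Thus $q_b(\phi u)\le-\mathcal D$. Expanding $\phi u$ in the eigenfunctions of $\Omega$ and using $\lambda_j(\Omega)\ge b$, we deduce that
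\begin{equation}
\label{First}
\mathcal D\le\sum_{l<j}(b-\lambda_l)\,m_l^2 .
\end{equation}

We next bound the $m_l$ in terms of $\mathcal D$. Test the equation of $\tilde v$ with $vhh_l$, test that of $v$ with $\tilde vhh_l$, and subtract. This gives
$$\int v^2\,\nabla\phi\cdot(h\nabla h_l+h_l\nabla h)=(b-a)\,m_l .$$
Similarly, test the equation of $u_l$ with $\phi u$, test that of $u$ with $\phi u_l$, and subtract. This gives
$$\int v^2\,\nabla\phi\cdot(h\nabla h_l-h_l\nabla h)=(\lambda_l-\lambda_1)\,m_l .$$
The difference of these two identities is
$$(b-a+\lambda_1-\lambda_l)\,m_l=2\int u_l\,v\,\nabla\phi\cdot\nabla h .$$
By the Cauchy--Schwarz inequality, the square of the right-hand side is at most $4W_l\mathcal D$. Combining this with \eqref{First}, we get
$$\mathcal D\le\mathcal D\,\sum_{l<j}\frac{4(b-\lambda_l)\,W_l}{(b-a+\lambda_1-\lambda_l)^2}.$$

The functions $u_l$ are uniformly bounded and converge a.e. By Proposition \ref{Membrane}\ref{Mc}, the sum therefore converges to the left-hand side of \ref{H2}, which is smaller than one. So $\mathcal D=0$ for small $t$. By Proposition \ref{Membrane}\ref{Mb} and the connectedness of $D$, the function $h$ is constant. Then $u$ is a nonzero multiple of $v$, and $\Omega=D$ up to a set of zero capacity. This contradicts $\lambda_j(\Omega)\ge b>\Lambda_j$.
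\end{proof}

\subsection{Main results}

\begin{theorem}
\label{Main-pair}
Let $N\ge2$ and $1\le i<j$. There are a bounded open set $D\subset\RR^N$ and numbers $0<a<b$ such that
\begin{enumerate}[label=(\alph*)]
\item some sequence of domains $\Omega_n\subset D$ satisfies $\lambda_i(\Omega_n)=a$ and $\lambda_j(\Omega_n)\to b$;
\item no domain $\Omega\subset D$ satisfies both $\lambda_i(\Omega)\le a$ and $\lambda_j(\Omega)\ge b$.
\end{enumerate}
Consequently, $E_I(D,c)$ is not closed for any finite $I\supset\{i,j\}$ and any $c\ge|D|$, and the cost $(\lambda_i-a)^2+(\lambda_j-b)^2$ has no optimal domain. The set $D$ can be chosen smooth if $N=2$, and connected if $i=1$.
\end{theorem}
\begin{proof}
For $N=2$ and $i=1$, items (a) and (b) follow from Theorem \ref{Region} and Proposition \ref{Rigidity}. Taking $t$ small, we may also assume that $a<\Lambda_2$ and $b<5a/2$.

Let $N=2$ and $i>1$. Take the region $D'$ just obtained for the pair $(1,j-i+1)$. Let $D$ be its union with $i-1$ discs of first eigenvalue $a$, all the closures being disjoint. The second eigenvalue of these discs exceeds $b$. Adding the discs to the domains $\Omega_n$ gives (a).

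For (b), note that each of the $i$ components of $D$ has exactly one eigenvalue in $[0,a]$. If $\lambda_i(\Omega)\le a$, the intersection of $\Omega$ with each component must then have first eigenvalue at most $a$. If also $\lambda_j(\Omega)\ge b$, then $\Omega\cap D'$ has at most $j-i$ eigenvalues below $b$. Proposition \ref{Rigidity} excludes this.

For $N\ge3$, multiply the planar region by a cube $Q\subset\RR^{N-2}$ with ground state $e_Q$. We take $Q$ so small that $\lambda_2(Q)-\lambda_1(Q)$ exceeds the first $j+1$ eigenvalues of the hot spot region. All the eigenvalues involved, as well as $a$ and $b$, are then shifted by $\lambda_1(Q)$. The proof of Proposition \ref{Rigidity} applies with $v\otimes e_Q$, $\tilde v\otimes e_Q$, $e_l\otimes e_Q$ and $\mu\otimes dy$ in place of $v$, $\tilde v$, $e_l$ and $\mu$. Indeed, the quotient $\phi$ and the sum in \ref{H2} are unchanged. The bound $|u_l|\le Ce_1\otimes e_Q$ follows from \ref{G3}, since the heat kernel of a product is the product of the heat kernels. The passage to $i>1$ is as before.

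Finally, the domains $\Omega_n$ $\gamma$-converge to a measure with finite eigenvalues. So $(\lambda_k(\Omega_n))_{k\in I}$ converges, and by (b) its limit is not in $E_I(D,c)$.
\end{proof}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item The cost $(\lambda_i-a)^++(b-\lambda_j)^+$ has no optimal domain either. Thus the monotonicity hypothesis of \cite{BDM93} cannot be removed for even one variable $\lambda_j$ with $j\ge2$.
\item The ratio $c/|D|$ can be made arbitrarily small. It suffices to keep $c$ fixed and add to $D$ many disjoint balls whose first eigenvalue exceeds $b$.
\end{enumerate}
\end{remark}

With three eigenvalues, closedness fails for an explicit convex region.

\begin{theorem}
\label{Main-rectangle}
For $D=(-2\pi,2\pi)\times(0,\pi)$, the set $E_{\{1,2,3\}}(D,|D|)$ is not closed.
\end{theorem}
\begin{proof}
We have $\Lambda_n=1+n^2/16$ for $n\le4$, and the nodal set of $e_2$ is the segment $S=\{x=0\}$. Let $\mu$ be the length measure on $S$. Let $k_1\in(\frac14,\frac12)$ and $k_3\in(\frac34,1)$ solve $-2k\cot(2\pi k)=1$, and put
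$$v_n(x,y)=\frac{\sin(k_n(2\pi-|x|))}{\sin(2\pi k_n)}\,\sin y,\qquad a=1+k_1^2,\qquad b=1+k_3^2 .$$
By separation of variables, the first three eigenvalues of $\mu$ are $a,\Lambda_2,b$, with eigenfunctions $v_1,e_2,v_3$. By Corollary \ref{Approximation}, applied to $v_1>0$, this triple is a limit of attainable triples. Suppose that it is attained by a domain $\Omega$.

Some nonzero combination of the first two eigenfunctions of $\Omega$ is orthogonal to $e_1$. Its Rayleigh quotient is at most $\Lambda_2$, so it is a multiple of $e_2$. Hence $e_2\in H_0^1(\Omega)$, and so $H_0^1(D\setminus S)\subset H_0^1(\Omega)$.

A first eigenfunction $u$ of $\Omega$ thus solves $-\Delta u=au$ on each side of $S$. It follows that $u=\alpha v_1+u^\perp$, where $\alpha\in\RR$ and $u^\perp(x,\cdot)$ is orthogonal to $\sin y$ for every $x$. We have $u^\perp\ne0$. Otherwise $u$ would vanish nowhere in $D$, and we would get $a=\Lambda_1$.

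Since $v_1=v_3$ on $S$, the function $z=\alpha v_3+u^\perp$ belongs to $H_0^1(\Omega)$. From $q_a(v_1)=q_b(v_3)=-\pi/2$ and $q_a(u)=0$, we obtain
$$q_b(z)=q_a(u)-(b-a)\|u^\perp\|_2^2<0 .$$
The positive and negative parts of $e_2$ belong to $H_0^1(\Omega)$ and satisfy $q_b<0$. They are $q_b$-orthogonal to each other, to $v_3$ and to $u^\perp$. So $q_b$ is negative definite on a three-dimensional subspace of $H_0^1(\Omega)$, which contradicts $\lambda_3(\Omega)=b$.
\end{proof}

\end{document}
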